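\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Spectral invariants for separable representations of $C^*$-algebras and higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the separable representations of a separable $C^*$-algebra can be classified, in a Borel way, by measure classes and multiplicity functions if and only if the algebra is of type I. In particular, the unitary representations of a countable group can be classified by those of $\Z$ exactly when the group is virtually abelian. For a finite strongly connected $k$-graph with infinitely many infinite paths, classification already fails for the $\Lambda$-projective systems obtained by changing signs in an infinite multiple of the standard representation. Irreducible representations behave differently. Given any probability measure on the irreducible representations of a separable nuclear $C^*$-algebra, we show that Kakutani product measures are complete invariants outside a null set. Unless the algebra is of type I, they are never complete invariants for all irreducible representations.
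\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 46L05, 46L30, 03E15, 22D10.

\tableofcontents

\section{Introduction}

The spectral theorem describes a unitary representation of an abelian group by a measure class and a multiplicity function. The same description holds for separable $C^*$-algebras of type I, and it is the model for non-commutative harmonic analysis. Glimm \cite{Glimm} proved that outside type I the irreducible representations cannot be parametrized by the points of a standard Borel space. However, measure classes cannot be parametrized in that way either. Glimm's theorem therefore leaves open the possibility that measures, attached to a representation by some less obvious procedure, still determine it.

The $C^*$-algebras of the higher-rank graphs of Kumjian and Pask \cite{KP} provide evidence for this possibility. Extending work of Dutkay and Jorgensen on Cuntz algebras \cite{DJ}, Farsi, Gillaspy, Jorgensen, Kang and Packer \cite{FGJKP} analyze the separable representations of $C^*(\Lambda)$ through measures on the infinite path space. Their nonnegative monic representations are classified by a single measure class, although $C^*(\Lambda)$ is rarely of type I. Brothier, Sims and Wijesena \cite{BSW} classify another family by finite-dimensional data. In this paper we ask how far such results can go. Is there any Borel procedure which classifies \emph{all} separable representations by measure classes and multiplicities?

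The usual obstructions do not answer this question. Hjorth \cite{Hjorth} for discrete groups, and Kerr, Li and Pichot \cite{KLP} and Farah \cite{Farah} in general, ruled out classification by countable structures outside type I. But Kechris and Sofronidis \cite{KS} proved the same for measure classes. Moreover, unitary equivalence of representations is a Borel relation \cite{HT}, as is equivalence of measures. The corresponding question for single operators is discussed by Ding and Gao \cite{DG}.

The closest earlier result is due to Wang \cite[Theorems 1.7 and 1.8]{Wang}, who recently proved that measure classes classify neither all bounded operators nor all representations of the free group $\F_\infty$. Every separable unital $C^*$-algebra is a quotient of $C^*(\F_\infty)$, so these statements concern the most complicated representation theory. The algebras $C^*(\Lambda)$ are nuclear and lie at the other extreme. Indeed, Lupini \cite{Lupini}, extending work of Elliott and Thomas, showed that all nuclear non-type I spectra have the complexity of the spectrum of the CAR algebra, which is the least possible outside type I and is strictly below that of the dual of $\F_\infty$.

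\subsection{Structure of the paper; main results}

Section \ref{sec:found} fixes notation and defines a \emph{spectral invariant} (Definition \ref{def:spectral}). Our first main result is Theorem \ref{thm:main}:
\begin{quote}
\emph{The separable representations of a separable $C^*$-algebra admit a complete spectral invariant if and only if the algebra is of type I.}
\end{quote}
More precisely, every algebra which is not of type I has a random multiplicity-free representation such that two independent samples are almost surely disjoint, while every spectral invariant is almost surely constant.

The proof occupies Sections \ref{sec:markov}--\ref{sec:typeI}. Section \ref{sec:markov} shows that if a stationary Markov chain stays inside an equivalence class and escapes quickly from all small sets, then spectral invariants are almost surely constant (Theorem \ref{thm:obstruction}). Section \ref{sec:car} constructs such a chain on representations of the CAR algebra, and Section \ref{sec:typeI} transfers it to an arbitrary algebra not of type I. In Section \ref{sec:kgraph} we realize the construction by $\Lambda$-projective systems (Theorem \ref{thm:kgraph}).

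Section \ref{sec:irr} contains our second main result, Theorem \ref{thm:kakutani}. For a nuclear algebra, and outside a null set for any prescribed probability measure, irreducible representations \emph{are} classified by Kakutani product measures, that is, by sequences modulo $\ell^2$. Thus the lower bound $[0,1]^{\N}/\ell^2$ found by Farah \cite{Farah} is exact for nuclear algebras up to null sets. Proposition \ref{prop:null} shows that the null set is necessary.

The norm estimates in Section \ref{sec:markov} are variants of the hypercontractive inequality of Bonami \cite{Bonami}; compare \cite{MOO}. Their use to control small sets goes back to Kahn, Kalai and Linial \cite{KKL}. Fourier analysis on quotients of the discrete cube was used against embeddings into $L^1$ by Khot and Naor \cite{KN}, and hypercontractivity was used to separate quantum from classical messages in \cite{GKKRW}.

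\section{Foundational material}\label{sec:found}

\subsection{Higher-rank graphs}

We use the notation of \cite{KP,FGJKP}. Throughout, $\Lambda$ is a finite, strongly connected $k$-graph with no sources, with degree functor $d$. Its infinite path space $\Lambda^\infty$ has cylinder sets $Z(\lambda)$, shift maps $\sigma^n$ and prefixing maps $\sigma_\lambda$. By \cite{KP}, $C^*(\Lambda)$ is the $C^*$-algebra of the amenable groupoid
\[
\mathcal G_\Lambda=\{(z,m-n,z'): z,z'\in\Lambda^\infty,\ m,n\in\N^k,\ \sigma^m z=\sigma^n z'\},
\]
and so it is nuclear. Let $\rho(\Lambda)=(\rho_1,\dots,\rho_k)$ be the spectral radii of the vertex matrices; each is at least $1$. By \cite[Proposition 8.1]{aHLRS} there is a unique Borel probability measure $M$ on $\Lambda^\infty$ such that
\begin{equation}\label{eq:M}
M(Z(\lambda))=\rho(\Lambda)^{-d(\lambda)}M(Z(s(\lambda)))\qquad(\lambda\in\Lambda),
\end{equation}
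and $M(Z(v))>0$ for every vertex $v$.

\begin{defn}\label{def:signed}
A \emph{signed system} over a standard probability space $(X,\nu)$ is a family of measurable functions $f_\lambda:X\times\Lambda^\infty\to\R$ such that, $\nu\times M$-almost everywhere and for all composable $\lambda,\eta$,
\[
|f_\lambda(x,z)|=\rho(\Lambda)^{d(\lambda)/2}\chi_{Z(\lambda)}(z),\qquad
f_{\lambda\eta}(x,z)=f_\lambda(x,z)f_\eta(x,\sigma^{d(\lambda)}z).
\]
\end{defn}

A signed system is a $\Lambda$-projective system in the sense of \cite[Section 7.1]{FGJKP}. As shown there, the operators
\begin{equation}\label{eq:S}
(S_\lambda F)(x,z)=f_\lambda(x,z)F(x,\sigma^{d(\lambda)}z)
\end{equation}
then generate a representation of $C^*(\Lambda)$ on $L^2(X\times\Lambda^\infty)$. If every $f_\lambda$ is nonnegative, this is a multiple of the standard representation on $L^2(\Lambda^\infty,M)$.

\subsection{Representations and spectral invariants}

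For a separable $C^*$-algebra $A$, let $\Rep(A)$ be the set of nondegenerate representations on the spaces $\C^n$ and $\ell^2$. It is a standard Borel space for the $\sigma$-algebra generated by the matrix coefficients, and the irreducible representations form a Borel subset $\Irr(A)$. We write $\cong$ for unitary equivalence. Two representations are \emph{disjoint} if they have no nonzero intertwiner. A representation is \emph{multiplicity-free} if its commutant is abelian.

\begin{defn}\label{def:spectral}
Let $(\pi_\omega)_{\omega\in\Omega}$ be a Borel family of representations, for instance all of $\Rep(A)$. A \emph{spectral invariant} of the family is a Borel map $\omega\mapsto N_\omega$ into the bounded normal operators on $\ell^2$ such that $\pi_\omega\cong\pi_{\omega'}$ implies $N_\omega\cong N_{\omega'}$. It is \emph{complete} if the converse also holds.

Given a probability measure $\P$ on $\Omega$, we call the family \emph{spectrally indistinguishable} if
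\begin{itemize}
\item[(a)] $\pi_\omega$ and $\pi_{\tilde\omega}$ are disjoint for $\P\times\P$-almost every $(\omega,\tilde\omega)$, and
\item[(b)] every spectral invariant maps a conull set into one unitary equivalence class.
\end{itemize}
\end{defn}

Clearly a spectrally indistinguishable family has no complete spectral invariant.

\begin{rmk}
Nothing is assumed about how $N_\omega$ is built from $\pi_\omega$. A measure class on a standard Borel space, a sequence of such classes, and a projection valued measure can each be encoded by one self-adjoint operator, after embedding the underlying spaces disjointly in $[0,1]$. So all of these are covered by Definition \ref{def:spectral}.
\end{rmk}

\section{Markov operators and an obstruction to classification}\label{sec:markov}

In this section function spaces are real. By a \emph{Markov operator} we mean a positivity preserving operator $T$ on the $L^2$-space of a standard probability space, such that $T1=1$ and $0\le T\le 1$ in the Hilbert space order. It has \emph{gap} $\gamma$ if its norm on the space $L^2_0$ of mean zero functions is at most $1-\gamma$.

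\subsection{Fourth moment estimates}

\begin{defn}
For $0<\eps<1$, let $V_\eps(T)$ be the spectral subspace of $T$ for the interval $(\eps,1]$, and put
\[
h_\eps(T)=\sup\{\|f\|_4: f\in V_\eps(T),\ \|f\|_2\le1\}\in[1,\infty].
\]
\end{defn}

The important point in the next lemma is that the bound in (d) does not depend on $c$.

\begin{lemma}\label{lem:moments}
Let $S,T$ be Markov operators.
\begin{itemize}
\item[(a)] If $S$ and $T$ commute, then $h_\eps(ST)\le h_\eps(T)$.
\item[(b)] $h_\eps(S\otimes T)\le h_\eps(S)h_\eps(T)$.
\end{itemize}
Suppose further that $T$ has gap $\gamma$, that $(1-\gamma)^d\le\eps$ for an integer $d\ge1$, and that $h_\eps(T)\le c<\infty$.
\begin{itemize}
\item[(c)] For every countable set $J$ we have $h_\eps(T^{\otimes J})\le(2c)^d$.
\item[(d)] Let $N\ge c^{4d}$, and let $\Pi$ be the projection onto the symmetric functions of $N$ variables. Then
\[
h_\eps(\Pi\, T^{\otimes N})\le b(d):=2(d+1)(16d)^{d/2}.
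\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the joint spectral theorem gives $V_\eps(ST)\subseteq V_\eps(S)\cap V_\eps(T)$. In particular $V_\eps(S\otimes T)\subseteq V_\eps(S)\otimes V_\eps(T)$.

For (b) it is therefore enough to prove the following. If $V_1,V_2$ are Hilbert spaces and $A_i:V_i\to L^4(\Omega_i)$ has norm at most $c_i$, then
\begin{equation}\label{eq:tensor}
\|A_1\otimes A_2:V_1\otimes V_2\to L^4(\Omega_1\times\Omega_2)\|\le c_1c_2 .
\end{equation}
Take a finite sum $F=\sum e_j\otimes g_j$ with the $e_j$ orthonormal. Integrating over $\Omega_1$ first gives
\[
\|(A_1\otimes A_2)F\|_4^2\le c_1^2\Big\|\sum_j(A_2g_j)^2\Big\|_2\le c_1^2\sum_j\|A_2g_j\|_4^2\le c_1^2c_2^2\|F\|^2 .
\]

For (c), let $V=V_\eps(T)\cap L^2_0$. The $L^2$-space of the product is the orthogonal sum of the invariant subspaces $(L^2_0)^{\otimes I}$, where $I\subseteq J$ is finite. On such a subspace $T^{\otimes J}$ has norm at most $(1-\gamma)^{|I|}$. So every $F\in V_\eps(T^{\otimes J})$ has an orthogonal expansion
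\begin{equation}\label{eq:expansion}
F=\sum_{|I|\le d}F_I,\qquad F_I\in V^{\otimes I}.
\end{equation}
Put $t=1/(2c)$. If $f\in V$ and $\|f\|_2=1$, then $|\E f^3|\le c^2$ and $\E f^4\le c^4$. Hence for $a\in\R$,
\[
\E(a+tf)^4\le a^4+6t^2a^2+4|a|t^3c^2+t^4c^4\le a^4+8t^2a^2+3t^4c^4\le(a^2+1)^2 .
\]
Thus $a+f\mapsto a+tf$ is a contraction from $\R\oplus V$ to $L^4$. By \eqref{eq:tensor} and Fatou's lemma, so is its $J$-th tensor power. That power maps $\sum(2c)^{|I|}F_I$ to $F$, which proves (c).

For (d), a function in $V_\eps(\Pi\,T^{\otimes N})$ is symmetric and has the form \eqref{eq:expansion}. Each of its $d+1$ homogeneous parts is symmetric. So it suffices to show that $\E F^4\le 2(16d)^{2d}$ when $F=\sum_{|I|=j}F_I$ is symmetric, $\|F\|_2=1$ and $1\le j\le d$. Symmetry and \eqref{eq:tensor} give
\[
\|F_I\|_2^4=\binom Nj^{-2}\le(j/N)^{2j},\qquad \|F_I\|_4\le c^j\|F_I\|_2 .
\]
Expand $\E F^4$ as the sum of the terms $\E[F_{I_1}F_{I_2}F_{I_3}F_{I_4}]$. A term vanishes if some index lies in exactly one of the four sets. In the remaining terms the union of the sets has size $u\le2j$, and there are at most $(16N)^u$ terms for each $u$.

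If $u<2j$, H\"older's inequality bounds the term by $c^{4j}(j/N)^{2j}$. If $u=2j$, every variable which occurs does so in exactly two factors. Applying the Cauchy--Schwarz inequality to one variable at a time bounds the term by $\prod_i\|F_{I_i}\|_2\le(j/N)^{2j}$. Therefore
\[
\E F^4\le(j/N)^{2j}\Big((16N)^{2j}+c^{4j}\sum_{u<2j}(16N)^u\Big)\le(16j)^{2j}\Big(1+\frac{c^{4j}}N\Big)\le2(16d)^{2d}.\qedhere
\]
\end{proof}

\subsection{The obstruction}

\begin{thm}\label{thm:obstruction}
Let $\omega,\omega'$ be random points of a standard probability space $(\Omega,\P)$, each with law $\P$. Suppose that $Tf(\omega)=\E[f(\omega')\mid\omega]$ defines a Markov operator with a positive gap, and that $h_\eps(T)<\infty$ for all $\eps\in(0,1)$. Let $(N_\omega)$ be a Borel family of normal operators on $\ell^2$ such that $N_\omega\cong N_{\omega'}$ almost surely. Then the class of $N_\omega$ is constant on a conull set.
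\end{thm}

\begin{proof}
\emph{Step 1: small sets.} Let $\theta(t)$ be the supremum of $\langle Tg,g\rangle=\E[g(\omega)g(\omega')]$ over all $g$ with $\|g\|_2\le1$ and $\P(g\ne0)\le t$. For such a $g$, let $g_\eps$ be its projection onto $V_\eps(T)$. Then
\[
\|g_\eps\|_2^2=\langle g,g_\eps\rangle\le\|g\|_{4/3}\|g_\eps\|_4\le t^{1/4}h_\eps(T)\|g_\eps\|_2 .
\]
Hence $\theta(t)\le\eps+t^{1/2}h_\eps(T)^2$ for every $\eps$, and so $\theta(t)\to0$ as $t\to0$.

\emph{Step 2: a dominating measure.} Let $E_\omega$ be the spectral measure of $N_\omega$, let $(e_i)_{i\geq 1}$ be the standard basis, and put
\[
\mu_\omega^{ij}=\langle E_\omega(\cdot)e_i,e_j\rangle,\qquad \mu_\omega=\sum_i2^{-i}\mu_\omega^{ii},\qquad\mu=\int\mu_\omega\,d\P(\omega).
\]
The measures $\mu_\omega$ and $\mu_{\omega'}$ are almost surely equivalent. We claim that $\mu_\omega\ll\mu$ for almost every $\omega$.

Choose a refining sequence of finite Borel partitions of $\C$ which generates the Borel sets. Discard the null set of $\omega$ for which $\mu_\omega$ charges a $\mu$-null cell. If $C$ is the cell of the $n$-th partition containing $y$, put $f_n(\omega,y)=\mu_\omega(C)/\mu(C)$, with $0/0=0$. By the martingale differentiation theorem, the singular part of $\mu_\omega$ with respect to $\mu$ is carried by
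\[
Y_\omega=\{y: f_n(\omega,y)\to\infty\}.
\]
The same theorem shows that, almost surely, $f_n(\omega',y)/f_n(\omega,y)$ converges for $\mu_\omega$-almost every $y$ to $(d\mu_{\omega'}/d\mu_\omega)(y)\in(0,\infty)$.

Fix $L>0$. Let $g_{n,y}(\omega)$ equal $f_n(\omega,y)^{1/2}$ when $f_n(\omega,y)>L$, and $0$ otherwise. Since $\int f_n(\omega,y)\,d\P(\omega)\le1$, we have $\|g_{n,y}\|_2\le1$ and $\P(g_{n,y}\neq 0)\le1/L$. Thus
\begin{align*}
\theta(1/L)&\ge\E\int g_{n,y}(\omega)g_{n,y}(\omega')\,d\mu(y)\\
&=\E\int_{\{f_n(\omega,\cdot)>L,\ f_n(\omega',\cdot)>L\}}\Big(\frac{f_n(\omega',y)}{f_n(\omega,y)}\Big)^{1/2}d\mu_\omega(y).
\end{align*}
Fatou's lemma gives $\E\int_{Y_\omega}(d\mu_{\omega'}/d\mu_\omega)^{1/2}\,d\mu_\omega\le\theta(1/L)$. Letting $L\to\infty$, we find that $\mu_\omega(Y_\omega)=0$ almost surely. This proves the claim.

\emph{Step 3: multiplicities.} The martingales above provide jointly measurable versions of the densities $d\mu^{ij}_\omega/d\mu$. By the spectral theorem, the function
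\[
m_\omega(y)=\rank\Big(\frac{d\mu^{ij}_\omega}{d\mu}(y)\Big)_{i,j}\in\{0,1,\dots,\infty\},
\]
taken modulo $\mu$-null sets, is a complete unitary invariant of $N_\omega$ when $\mu_\omega\ll\mu$. So for $\mu$-almost every $y$ we have $m_\omega(y)=m_{\omega'}(y)$ almost surely. For such $y$, the indicator function of each level set of $\omega\mapsto m_\omega(y)$ is fixed by $T$. It is therefore constant, because $T$ has a positive gap. By Fubini's theorem, $m_\omega$ does not depend on $\omega$ outside a null set.
\end{proof}

\section{A new family of representations of the CAR algebra}\label{sec:car}

We attach a random unit vector to each vertex of a tree. Each branch then determines a product state, and we take the direct integral over the branches. The tree will branch so fast that Theorem \ref{thm:obstruction} applies, whatever the dimensions of the vectors. The dimensions are chosen afterwards, large enough to keep the resulting representations disjoint.

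\subsection{A Markov chain on labelled trees}

For $n\ge1$, and with $b(\cdot)$ as in Lemma \ref{lem:moments}, put
\[
\delta_n=2^{-n},\qquad d_n=n2^{n+4},\qquad c_n=\big(2\cdot4^{d_n}\,b(d_{n+1})\big)^{d_n},\qquad N_n=\lceil c_n^{4d_n}\rceil .
\]
Note that $(1-2^{-n-4})^{d_n}\le\delta_n$.

Let $\F_2$ be the free group on two generators, and let $C_n=\{1,\dots,N_n\}\times\F_2$. The vertices of level $n$ of our tree are the words in $X_n=C_1\times\dots\times C_n$, and the root is the empty word. The space of branches is $X=\prod_nC_n$. We write $x|n\in X_n$ for the initial segment of $x\in X$, and $[v]$ for the set of branches through a vertex $v$. Fix a probability measure of full support on $\F_2$. Its product with the uniform measure is a probability measure on $C_n$, and we let $\nu$ be the product of these measures on $X$.

Choose finite sets $F_n\subseteq X_n$ with $\nu\{x: x|n\in F_n\}\ge1-2^{-n}$, and then powers of two $D_n\ge2^n|F_n|$. Put $Y_n=\{1,\dots,D_n\}$ and $\Sigma_n=\{\pm1\}^{Y_n}$. A \emph{labelling} $\omega$ assigns an element $\omega_v\in\Sigma_n$ to each $v\in X_n$, for all $n\ge1$. Let $\Omega$ be the space of labellings, with the measure $\P$ which makes all the signs independent and uniform.

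\begin{defn}\label{def:move}
Choose the following independently of each other and of $\omega$, for all $n\ge1$.
\begin{itemize}
\item[(a)] For $v\in X_{n-1}$, a uniformly distributed permutation $\alpha_v$ of $\{1,\dots,N_n\}$.
\item[(b)] For $v\in X_{n-1}$ and $i\le N_n$, an element $s_{v,i}\in\F_2$. It equals the identity $e$ with probability $1-\delta_n$, and each of the two generators and their inverses with probability $\delta_n/4$.
\item[(c)] For $v\in X_n$ and $y\in Y_n$, a sign $\eta_v(y)$, equal to $-1$ with probability $\delta_n$.
\end{itemize}
Define an automorphism $\tau$ of the rooted tree, and a labelling $\omega'$, by
\[
\tau\big(v\,(i,g)\big)=\tau(v)\,(\alpha_v(i),s_{v,i}g),\qquad \omega'_v=\eta_v\,\omega_{\tau(v)} .
\]
\end{defn}

For fixed $\tau$ and $\eta$ the map $\omega\mapsto\omega'$ preserves $\P$. So $\omega'$ has law $\P$ when $\omega$ does.

\begin{prop}\label{prop:chain}
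The operator $Tf(\omega)=\E[f(\omega')\mid\omega]$ is a Markov operator with a positive gap, and $h_\eps(T)<\infty$ for every $\eps\in(0,1)$.
\end{prop}

\begin{proof}
Let $\Omega_n$ be the space of labellings of the proper descendants of a vertex of level $n-1$. Thus $\Omega_1=\Omega$ and
\[
\Omega_n=\big((\Sigma_n\times\Omega_{n+1})^{\F_2}\big)^{N_n}.
\]
Definition \ref{def:move} gives an operator $T_n$ on $L^2(\Omega_n)$, with $T_1=T$. Let $O_n$ be the operator on $L^2(\Sigma_n)$ given by the sign changes (c). Let $K_n$ be the operator on $L^2((\Sigma_n\times\Omega_{n+1})^{\F_2})$ given by one random shift as in (b). Let $\Pi_n$ average over the permutations (a). Then
\begin{equation}\label{eq:recursion}
R_n=O_n\otimes T_{n+1},\qquad Q_n=K_n\,R_n^{\otimes\F_2},\qquad T_n=\Pi_n\,Q_n^{\otimes N_n},
\end{equation}
where the first two equations define $R_n$ and $Q_n$. In each of the last two products the factors commute.

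We have $O_n\ge0$ and $K_n\ge0$, since $\delta_n\le1/2$. The operator $O_n$ is a tensor power of an operator on a two-point space with gap $2\delta_n$. Next, choose an orthonormal basis of $L^2(\Sigma_n\times\Omega_{n+1})$ containing $1$. The group $\F_2$ is torsion-free, so it acts freely on the nonconstant elements of the associated product basis. Its representation on $L^2_0$ is therefore a multiple of the regular representation. There the average of the generators and their inverses has norm $\sqrt3/2<7/8$, by Kesten's theorem \cite{Kesten}. So $K_n$ has gap $\delta_n/8$.

The functions which depend only on labels of level at most $m$ form a $T_n$-invariant subspace. Let $T_n^m$ be the restriction of $T_n$ to it. These restrictions satisfy \eqref{eq:recursion} too, starting from the identity operator $T^m_{m+1}$ on a one-point space. By downward induction they are Markov operators, and hence so is $T_n$. Both $Q_n$ and $T_n$ inherit the gap $\delta_n/8$ from $K_n$. Consequently $O_n$, $R_n$ and $Q_n$ all have gap $2^{-n-4}$, and the same holds for their restrictions $R_n^m$ and $Q_n^m$.

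We claim that $h_{\delta_n}(T_n^m)\le b(d_n)$ whenever $n\le m+1$. This is clear for $n=m+1$. Assume it for $n+1$, and take $\eps=\delta_n$ and $d=d_n$ in Lemma \ref{lem:moments}. Since $\eps\ge\delta_{n+1}$, we have $h_\eps(T^m_{n+1})\le b(d_{n+1})$. On the uniform two-point space $\|f\|_4\le2\|f\|_2$, so part (c) gives $h_\eps(O_n)\le4^d$. Part (b), followed by parts (a) and (c), gives
\[
h_\eps(R_n^m)\le4^d\,b(d_{n+1}),\qquad h_\eps(Q_n^m)\le c_n .
\]
As $N_n\ge c_n^{4d}$, part (d) proves the claim for $n$.

The conditional expectation onto the first $m$ levels commutes with $T_n$, so it maps $V_{\delta_n}(T_n)$ into $V_{\delta_n}(T_n^m)$. Letting $m\to\infty$ and using Fatou's lemma, we obtain $h_{\delta_n}(T_n)\le b(d_n)$.

Finally, given $\eps$, choose $n$ with $\delta_n\le\eps$. Then $h_\eps(T_n)<\infty$. By \eqref{eq:recursion} and parts (a)--(c) of Lemma \ref{lem:moments}, finiteness of $h_\eps(T_{j+1})$ implies finiteness of $h_\eps(T_j)$. Hence $h_\eps(T_1)<\infty$.
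\end{proof}

\subsection{The representations associated to labellings}

Let $B=\bigotimes_nM_{D_n}$, which is the CAR algebra, and let $B_n$ be the product of the first $n$ factors. Give $Y=\prod_nY_n$ the product $\beta$ of the uniform probability measures. Let $\pi_0$ be the representation of $B$ on $L^2(Y,\beta)$ in which $M_{D_n}$ acts on the $n$-th variable. For a labelling $\omega$, let $W_{\omega,n}$ be the operator on $L^2(X\times Y,\nu\times\beta)$ of multiplication by $\prod_{m\le n}\omega_{x|m}(y_m)$. Define
\begin{equation}\label{eq:pi}
\pi_\omega(a)=W_{\omega,n}\,(1\otimes\pi_0(a))\,W_{\omega,n}\qquad(a\in B_n).
\end{equation}
The factors with $m>n$ commute with $1\otimes\pi_0(B_n)$, so these formulas are consistent and define a representation of $B$. By dominated convergence, $\omega\mapsto\pi_\omega(a)$ is strongly continuous.

\begin{lemma}\label{lem:equiv}
Almost surely, $\tau$ induces a transformation of $X$ which preserves the class of $\nu$, and the product $u(x,y)=\prod_n\eta_{x|n}(y_n)$ has only finitely many factors equal to $-1$ for almost every $(x,y)$. When this happens, $\pi_\omega\cong\pi_{\omega'}$.
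\end{lemma}

\begin{proof}
The assertion about $u$ follows from the Borel--Cantelli lemma and Fubini's theorem, since $\sum\delta_n<\infty$.

Let $G$ be the set of branches $x=((i_n,g_n))_n$ such that $s_{x|(n-1),i_n}=e$ for all large $n$. A fixed branch $x$ lies in $G$ almost surely. It also lies in $\tau(G)$ almost surely. Indeed, the $n$-th pair $(v,i)$ met by $\tau^{-1}(x)$ is determined by the permutations and by the shifts at earlier levels, so the corresponding $s_{v,i}$ differs from $e$ with probability $\delta_n$. Hence, almost surely, both $G$ and $\tau(G)$ are conull.

Let $\tau_m$ be defined like $\tau$, but with $s_{v,i}$ replaced by $e$ whenever $v$ has level at least $m$. For $v\in X_m$, it maps $[v]$ onto $[\tau(v)]$ and multiplies $\nu$ by a positive constant there. So $\tau_m$ preserves the class of $\nu$. Since $G$ is the union of the sets $\{\tau=\tau_m\}$, the same is true of $\tau$.

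Thus $(U F)(x,y)=\big(\tfrac{d(\nu\circ\tau)}{d\nu}(x)\big)^{1/2}F(\tau x,y)$ defines a unitary. If $u_n$ is the $n$-th partial product of $u$, then $UW_{\omega,n}U^*=u_nW_{\omega',n}$. Therefore $U\pi_\omega(a)U^*=u_n\pi_{\omega'}(a)u_n$ for $a\in B_n$. As multiplication by $u_n$ converges strongly to multiplication by $u$, the unitary $uU$ intertwines $\pi_\omega$ and $\pi_{\omega'}$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
If $\omega$ and $\tilde\omega$ are independent with law $\P$, then almost surely $\pi_\omega$ is multiplicity-free and disjoint from $\pi_{\tilde\omega}$.
\end{lemma}

\begin{proof}
Regard each element of $\Sigma_n$ as a unit vector in $L^2(Y_n)$. Fix a vertex $v$. For $n$ greater than the level of $v$, let $p_n\in M_{D_n}\subseteq B$ be the projection onto the span of $\{\omega_w: w\in F_n,\ w\text{ extends }v\}$. A uniformly distributed $\xi\in\Sigma_n$ which is independent of $p_n$ satisfies
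\[
\E\|p_n\xi\|^2=\E\rank(p_n)/D_n\le2^{-n}.
\]
This applies to $\tilde\omega_w$ for every $w\in X_n$, and to $\omega_w$ when $w$ does not extend $v$. Over the point $x\in X$, the operator $\pi_\omega(p_n)$ is $p_n$ conjugated by multiplication by $\omega_{x|n}$. Writing $\mathbf 1$ for the constant function and using the choice of $F_n$, we obtain
\[
\E\|\pi_{\tilde\omega}(p_n)\mathbf 1\|^2\le2^{-n},\qquad \E\|(\pi_\omega(p_n)-\chi_{[v]})\mathbf 1\|^2\le2^{1-n}.
\]
So both norms tend to $0$ almost surely.

For $\pi=\pi_\omega$ or $\pi_{\tilde\omega}$, the vectors $f\pi(a)\mathbf 1$ with $f\in L^\infty(X)$ and $a\in\bigcup_mB_m$ span a dense subspace. Moreover $f\pi(a)$ commutes with $\chi_{[v]}$, and with $\pi(p_n)$ for large $n$. Hence, almost surely and for every $v$,
\[
\pi_{\tilde\omega}(p_n)\to0\quad\text{and}\quad\pi_\omega(p_n)\to\chi_{[v]}\quad\text{strongly.}
\]
Taking $v$ to be the root shows that every intertwiner is zero. Letting $v$ vary shows that $\pi_\omega(B)''$ contains $L^\infty(X)$. It also contains $L^\infty(Y)$, which is generated by the diagonal matrices. So it contains the maximal abelian algebra $L^\infty(X\times Y)$, and its commutant is abelian.
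\end{proof}

\section{Spectral invariants and $C^*$-algebras of type I}\label{sec:typeI}

To pass from $B$ to a general algebra we use Glimm's theorem in the form given in \cite[Theorem 6.7.3]{Pedersen}: \emph{if $A$ is a nonzero separable antiliminal $C^*$-algebra, then there are a $C^*$-subalgebra $C\subseteq A$ and a closed projection $q\in A^{**}$ commuting with $C$ such that $qAq=qC\cong B$.} The following consequence is well known for irreducible representations (cf.~\cite{Farah}).

\begin{lemma}\label{lem:glimm}
Let $A$ be separable and not of type I. There is a Borel map $\pi\mapsto\hat\pi$ from $\Rep(B)$ to $\Rep(A)$ which preserves unitary equivalence, disjointness, irreducibility and the property of being multiplicity-free.
\end{lemma}

\begin{proof}
After passing to a quotient we may assume that $A$ is antiliminal. The map $\Theta:A\to B$ given by $\Theta(a)=qaq$ is completely positive and contractive, and its restriction to $C$ is a surjective homomorphism. Let $(\hat\pi,V_\pi)$ be the minimal Stinespring dilation of $\pi\circ\Theta$. Then $V_\pi$ is an isometry, and equivalent representations have equivalent dilations. Applying the Gram--Schmidt process to the vectors $\hat\pi(a_i)V_\pi e_j$, for a dense sequence $(a_i)$ in $A$, realizes $\hat\pi$ on $\ell^2$ in a Borel way.

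The projection $1-q$ is the supremum of an increasing net of positive elements of $A$, all annihilated by $\Theta$. So $\hat\pi(q)V_\pi=V_\pi$, where $\hat\pi$ is extended normally to $A^{**}$. Given $a\in A$, choose $c\in C$ with $qaq=qc$. Since $\Theta$ is multiplicative on $C$,
\[
\hat\pi(q)\hat\pi(a)V_\pi=\hat\pi(c)V_\pi=V_\pi\,\pi(\Theta(c)).
\]
By minimality, $\hat\pi(q)=V_\pi V_\pi^*$.

An intertwiner $S$ from $\hat\pi_1$ to $\hat\pi_2$ intertwines the images of $q$. Hence $SV_{\pi_1}=V_{\pi_2}S_0$, where $S_0=V_{\pi_2}^*SV_{\pi_1}$ intertwines $\pi_1$ and $\pi_2$. The map $S\mapsto S_0$ is linear, respects composition, and is injective by minimality. This gives the remaining assertions.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a separable $C^*$-algebra. Then $\Rep(A)$ has a complete spectral invariant if and only if $A$ is of type I. If $A$ is not of type I, it has a spectrally indistinguishable family of representations, almost all of which are multiplicity-free.
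\end{thm}

\begin{proof}
Suppose that $A$ is not of type I, and consider the family $(\hat\pi_\omega)_{\omega\in\Omega}$. By Lemmas \ref{lem:disjoint} and \ref{lem:glimm}, almost all its members are multiplicity-free and almost all pairs are disjoint. By Lemma \ref{lem:equiv}, every spectral invariant satisfies $N_\omega\cong N_{\omega'}$ almost surely. Proposition \ref{prop:chain} and Theorem \ref{thm:obstruction} show that its class is almost surely constant.

The converse is classical multiplicity theory, which we recall. If $A$ is of type I, every nonzero quotient has a nonzero commutative hereditary subalgebra \cite[Section 6.1]{Pedersen}. So $A$ has a countable composition series $(I_\alpha)$ in which each $I_{\alpha+1}/I_\alpha$ has a full commutative hereditary subalgebra $C_0(P_\alpha)$. A representation $\pi$ on $H$ is the direct sum of its restrictions $\pi_\alpha$ to the spaces $\overline{\pi(I_{\alpha+1})H}\ominus\overline{\pi(I_\alpha)H}$. By Morita equivalence, $\pi_\alpha$ is classified by the nondegenerate part of the associated representation of $C_0(P_\alpha)$. Thus $\pi$ is classified by a projection valued measure on $\bigsqcup_\alpha P_\alpha$, acting on a subspace of $H$. This measure is Borel in $\pi$, since the projections onto the spaces $\overline{\pi(I_\alpha)H}$ are strong limits of the images of fixed approximate units. Integrate a Borel injection $\bigsqcup_\alpha P_\alpha\to[1,2]$ against it, and add the zero operator on $\ell^2$ as a direct summand. The result is a complete spectral invariant.
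\end{proof}

A countable group is of type I exactly when it is virtually abelian \cite{Thoma}. Also, a Borel isomorphism of $\C$ onto the circle converts normal operators into unitaries. Applying Theorem \ref{thm:main} to full group $C^*$-algebras therefore gives the following.

\begin{cor}
Let $G$ be a second countable locally compact group. Unitary equivalence of separable unitary representations of $G$ is Borel reducible to that of $\Z$ if and only if $G$ is of type I. For countable $G$, this happens if and only if $G$ has an abelian subgroup of finite index.
\end{cor}

\section{$\Lambda$-projective systems and spectral invariants}\label{sec:kgraph}

For $k$-graphs, the representations in Theorem \ref{thm:main} can be replaced by more concrete ones. They all come from one $\Lambda$-semibranching function system, and differ only in the signs of the functions $f_\lambda$.

\begin{thm}\label{thm:kgraph}
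Let $\Lambda$ be a finite, strongly connected $k$-graph with no sources.
\begin{itemize}
\item[(a)] If $\rho(\Lambda)=(1,\dots,1)$, then $\Lambda^\infty$ is finite and $\Rep(C^*(\Lambda))$ has a complete spectral invariant.
\item[(b)] Otherwise, there is a family of signed systems over $(X,\nu)$ whose representations are spectrally indistinguishable.
\end{itemize}
\end{thm}

\begin{proof}
For (a), Equation \eqref{eq:M} shows that the measures of the cylinder sets are bounded away from zero. So $\Lambda^\infty$ is finite, and $\mathcal G_\Lambda$ is a discrete groupoid with finitely many units and abelian isotropy groups. Its $C^*$-algebra is a finite sum of matrix algebras over commutative algebras, and hence is of type I.

For (b), Equation \eqref{eq:M} shows that $M$ has no atoms and is quasi-invariant for the orbit relation $\mathcal R$ of $\mathcal G_\Lambda$. It is ergodic, because its normalized restriction to an invariant set of positive measure again satisfies \eqref{eq:M}. The relation $\mathcal R$ is amenable, and so hyperfinite almost everywhere \cite{CFW}. Let $\mathcal T$ be the tail relation on $(Y,\beta)$, which is ergodic, hyperfinite and of type II$_1$. Ergodic hyperfinite relations on nonatomic spaces are classified by their type and associated flow, by the theorems of Dye and Krieger \cite{Dye,Krieger}. Neither invariant changes on taking the product with $\mathcal T$. So there is a measure class preserving isomorphism $\Lambda^\infty\cong\Lambda^\infty\times Y$ which carries $\mathcal R$ to $\mathcal R\times\mathcal T$. Let $\vartheta:\Lambda^\infty\to Y$ be its second coordinate.

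For $(y,y')\in\mathcal T$ put $c_\omega(x;y,y')=\prod_n\omega_{x|n}(y_n)\,\omega_{x|n}(y'_n)$; all but finitely many factors equal $1$. For each $x$ this is a cocycle on $\mathcal T$. Therefore
\[
f^\omega_\lambda(x,z)=\rho(\Lambda)^{d(\lambda)/2}\,\chi_{Z(\lambda)}(z)\,c_\omega\big(x;\vartheta z,\vartheta\sigma^{d(\lambda)}z\big)
\]
is a signed system. Let $\varrho_\omega$ be its representation \eqref{eq:S}, which is a Borel function of $\omega$.

In the notation of Lemma \ref{lem:equiv}, $c_{\omega'}(x;y,y')=u(x,y)\,c_\omega(\tau x;y,y')\,u(x,y')$. So almost surely the unitary
\[
F\longmapsto u(x,\vartheta z)\Big(\frac{d(\nu\circ\tau)}{d\nu}(x)\Big)^{1/2}F(\tau x,z)
\]
intertwines $\varrho_\omega$ and $\varrho_{\omega'}$. Theorem \ref{thm:obstruction} and Proposition \ref{prop:chain} now give Condition (b) of Definition \ref{def:spectral}.

It remains to prove disjointness. Let $g$ be a partial Borel bijection of $\Lambda^\infty$ with graph in $\mathcal R$. Define
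\[
(U^\omega_gF)(x,z)=c_\omega(x;\vartheta z,\vartheta g^{-1}z)\Big(\frac{d(M\circ g^{-1})}{dM}(z)\Big)^{1/2}F(x,g^{-1}z)
\]
for $z$ in the range of $g$, and $0$ elsewhere. This range is a disjoint union of Borel sets $E_j$ on which $g^{-1}$ has the form $\lambda_jz\mapsto\lambda'_jz$. Thus $U_g^\omega=\sum_j\chi_{E_j}S_{\lambda_j}S^*_{\lambda'_j}$, where $E_j,\lambda_j,\lambda'_j$ do not depend on $\omega$. An intertwiner of $\varrho_\omega$ and $\varrho_{\tilde\omega}$ commutes with each $S_\lambda S_\lambda^*=\chi_{Z(\lambda)}$, and hence with each $\chi_{E_j}$. It therefore intertwines $U_g^\omega$ and $U_g^{\tilde\omega}$.

Identify $L^2(X\times\Lambda^\infty)$ with $L^2(\Lambda^\infty)\otimes L^2(X\times Y)$, using the isomorphism above. If $g$ fixes the first coordinate of $\Lambda^\infty\times Y$ and replaces one prefix of $y$ by another of the same length, then $U_g^\omega=1\otimes\pi_\omega(a)$ for the corresponding matrix unit $a\in B$. So our intertwiner also intertwines $1\otimes\pi_\omega$ and $1\otimes\pi_{\tilde\omega}$. By Lemma \ref{lem:disjoint} it is zero for almost every pair $(\omega,\tilde\omega)$.
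\end{proof}

\begin{rmk}
Nonnegative monic representations are classified by their measure classes \cite[Sections 7 and 8]{FGJKP}. So in case (b), no Borel procedure can attach to each representation of $C^*(\Lambda)$ a nonnegative monic representation, of this or any other finite $k$-graph, as a complete invariant.
\end{rmk}

\section{Kakutani measures and irreducible representations}\label{sec:irr}

The representations constructed above are reducible. For nuclear algebras this cannot be avoided, as we now show. For $\gamma\in[-\frac14,\frac14]^{\N}$, let $\mu_\gamma$ be the product measure on $\{0,1\}^{\N}$ with marginals $(\frac12+\gamma_j,\frac12-\gamma_j)$; cf.~\cite[Section 6.1]{FGJKP}. By Kakutani's theorem \cite{Kakutani}, $\mu_\gamma$ and $\mu_{\gamma'}$ are equivalent if $\gamma-\gamma'\in\ell^2$, and are mutually singular otherwise.

Write the CAR algebra as $B=\bigotimes_{j\ge1}M_2$. Let $B_I$ be the subalgebra generated by the factors in a set $I$, and let $\phi_I$ be the restriction to it of a state $\phi$. We use the following results.
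\begin{itemize}
\item[(i)] \cite[Theorems 2.5 and 2.7]{Powers} If $\phi$ is pure, then for each $a$ we have $\|\phi_{[1,a]\cup(a',\infty)}-\phi_{[1,a]}\otimes\phi_{(a',\infty)}\|\to0$ as $a'\to\infty$. Two pure states $\phi,\psi$ have equivalent GNS representations if and only if $\|(\phi-\psi)_{(a,\infty)}\|\to0$ as $a\to\infty$.
\item[(ii)] \cite{PS} Density operators satisfy $\|\varrho_1^{1/2}-\varrho_2^{1/2}\|_2^2\le\|\varrho_1-\varrho_2\|_1$.
\item[(iii)] (\cite{Uhlmann}, combined with (ii).) Let $\xi\in K\otimes H$ and $\zeta\in K\otimes H'$ be unit vectors, with $\dim H\le\dim H'<\infty$. If their reduced density operators on $K$ differ by at most $t$ in trace norm, there is an isometry $V:H\to H'$ with $\|(1\otimes V)\xi-\zeta\|^2\le t$.
\item[(iv)] \cite{Lupini} For every separable nuclear $A$ there is a Borel map $\Irr(A)\to\Irr(B)$ which preserves both equivalence and inequivalence.
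\end{itemize}
The use of (iii) to cut a pure state inside a block is a decoupling argument from quantum information theory; compare \cite{BH}.

\begin{thm}\label{thm:kakutani}
Let $A$ be a separable nuclear $C^*$-algebra, and let $m$ be a Borel probability measure on $\Irr(A)$. There are an $m$-conull Borel set $\mathcal X$ and a Borel map $\gamma:\mathcal X\to[-\frac14,\frac14]^{\N}$ such that, for all $\pi,\pi'\in\mathcal X$,
\[
\pi\cong\pi'\iff\gamma(\pi)-\gamma(\pi')\in\ell^2\iff\mu_{\gamma(\pi)}\text{ is equivalent to }\mu_{\gamma(\pi')}.
\]
\end{thm}

\begin{proof}
By (iv), and by passing to the vector state of the first basis vector, we may assume that $m$ is a measure on the pure states of $B$. Using (i), choose $a_1<a_2<\cdots$ such that the Borel functions
\[
e_n(\phi)=\|\phi_{[1,a_n]\cup(a_{n+1},\infty)}-\phi_{[1,a_n]}\otimes\phi_{(a_{n+1},\infty)}\|
\]
satisfy $\int e_n\,dm\le2^{-n}$. Then $\mathcal X=\{\phi:\sum_ne_n(\phi)<\infty\}$ is conull. Put $J_n=(a_n,a_{n+2}]$, and let $r_n(\phi)$ be the square root of the density matrix of $\phi_{J_n}$. We claim that $\phi,\psi\in\mathcal X$ are equivalent if and only if
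\begin{equation}\label{eq:kakutani}
\sum_n\|r_n(\phi)-r_n(\psi)\|_2^2<\infty .
\end{equation}
The theorem follows by letting $\gamma(\phi)$ list the real and imaginary parts of the entries of the matrices $r_n(\phi)/4$.

Suppose that $\phi$ and $\psi$ are equivalent. The restriction of $\phi$ to $J_n\cup J_{n+3}\cup\dots\cup J_{n+3l}$ is within $\sum_{j\ge n}e_j(\phi)$ of $\bigotimes_{i=0}^l\phi_{J_{n+3i}}$, and likewise for $\psi$. By (i), for all large $n$ and all $l$ the two product states are at distance at most $1$. Then (ii) gives
\[
\prod_{i=0}^l\langle r_{n+3i}(\phi),r_{n+3i}(\psi)\rangle\ge\tfrac12 .
\]
The $i$-th factor equals $1-\frac12\|r_{n+3i}(\phi)-r_{n+3i}(\psi)\|_2^2$ and lies in $[0,1]$. Using three consecutive values of $n$, we obtain \eqref{eq:kakutani}.

Conversely, assume \eqref{eq:kakutani}, and write $e_n=e_n(\phi)$. The GNS space of $\phi$, with cyclic vector $\xi$, factors as $H_{<n}\otimes H_n\otimes H_{>n}$, where $B_{[1,a_n]}$, $B_{(a_n,a_{n+1}]}$ and $B_{(a_{n+1},\infty)}$ act irreducibly on the three factors. By Kaplansky's density theorem, the reduced density operator of $\xi$ on $H_{<n}\otimes H_{>n}$ is within $e_n$ of the product of its marginals. These marginals have finite rank. Purify them using large enough finite-dimensional spaces $L_n$ and $R_n$. Then (iii) gives an isometry $V_n:H_n\to L_n\otimes R_n$ and unit vectors $\zeta_n\in H_{<n}\otimes L_n$ and $\zeta'_n\in R_n\otimes H_{>n}$ such that
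\[
\|V_n\xi-\zeta_n\otimes\zeta_n'\|^2\le e_n .
\]

Let $\tilde B=\bigotimes_n\mathcal B(L_n\otimes R_n)$. The maps $V_n^*(\cdot)V_n$ combine to give a unital completely positive map $\Phi:\tilde B\to B$. Put $\tilde\phi=\phi\circ\Phi$ and $\tilde\psi=\psi\circ\Phi$. Apply to $V_nV_{n+1}\xi$ the commuting projections determined by $\zeta_n$ and by $\zeta'_{n+1}$. The result is a vector $\zeta_n\otimes\theta_n\otimes\zeta'_{n+1}$, with $\theta_n\in R_n\otimes L_{n+1}$ and $\|\theta_n\|^2\ge1-e_n-e_{n+1}$. Let $p_n\in\mathcal B(R_n\otimes L_{n+1})$ be a rank one projection which fixes $\theta_n$. Then
\[
\tilde\phi(1-p_n)\le e_n+e_{n+1}.
\]
Since $\Phi(1-p_n)$ is a positive contraction in $B_{J_n}$, we also have
\[
\tilde\psi(1-p_n)^{1/2}=\|\Phi(1-p_n)^{1/2}r_n(\psi)\|_2\le\tilde\phi(1-p_n)^{1/2}+\|r_n(\phi)-r_n(\psi)\|_2 .
\]
So $\sum_n\chi(1-p_n)<\infty$ for both $\chi=\tilde\phi$ and $\chi=\tilde\psi$.

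On the algebra $\tilde B_l=\bigotimes_{n\ge l}\mathcal B(R_n\otimes L_{n+1})$, each of these two states $\chi$ is within $2(\sum_{n\ge l}\chi(1-p_n))^{1/2}$ of the pure product state determined by the $p_n$. Hence $\|(\tilde\phi-\tilde\psi)|_{\tilde B_l}\|\to0$. Finally, every $a\in B_{(a_{l+1},a_{l'+1}]}$ equals $\Phi(VaV^*)$, where $V=V_{l+1}\otimes\dots\otimes V_{l'}$, and $VaV^*\in\tilde B_l$ has the same norm as $a$. Thus $\|(\phi-\psi)_{(a_{l+1},\infty)}\|\to0$, and $\phi$ is equivalent to $\psi$ by (i).
\end{proof}

The blocks $J_n$ depend on $m$. The next result shows that no other choice of $\gamma$ removes the exceptional set. Its proof uses the rotation argument familiar from proofs of turbulence \cite{Hjorth,KLP}, with the observation that the number of steps is bounded.

\begin{prop}\label{prop:null}
If $A$ is separable and not of type I, there is no Borel map $\gamma:\Irr(A)\to\R^{\N}$ such that $\pi\cong\pi'$ if and only if $\gamma(\pi)-\gamma(\pi')\in\ell^2$.
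\end{prop}

\begin{proof}
By Lemma \ref{lem:glimm} and the GNS construction, it is enough to rule out such a map on the Polish space $P$ of pure states of $B$. The unitary group $G$ of $B$, with the norm topology, acts continuously on $P$. Its orbits are the equivalence classes, and they are dense. A nonmeager class would therefore be comeager, and so invariant under all automorphisms of $B$. Since these act transitively on $P$ \cite{Powers} and there is more than one class, every class is meager.

Put $D(\phi,\psi)=\|\gamma(\phi)-\gamma(\psi)\|_2\in[0,\infty]$. By the Baire category and Kuratowski--Ulam theorems, there are $R<\infty$, nonempty open sets $U\subseteq P$ and $O\subseteq G$, and a comeager set $C\subseteq P$ with the following properties. The map $\gamma|_C$ is continuous, and each $\phi\in C\cap U$ satisfies $D(\phi,u\phi)\le R$ for comeagerly many $u\in O$. We may take $U$ to be the intersection of $P$ with a convex weak* open set.

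Choose $\delta>0$ such that $O\cap Ov\ne\emptyset$ whenever $\|v-1\|<\delta$. Comparing both states with $u\phi$, for a generic $u\in O\cap Ov$, shows that
\begin{equation}\label{eq:step}
D(\phi,v\phi)\le2R\qquad\text{if }\|v-1\|<\delta\text{ and }\phi,v\phi\in C\cap U .
\end{equation}
Fix an integer $l>\pi/\delta$. By the Kuratowski--Ulam theorem, we can also fix $\phi\in C\cap U$ such that $u\phi\in C$ for a dense set of $u\in G$. Let $\xi$ be its GNS vector.

Let $\psi\in C\cap U$. The image of $B$ contains no nonzero compact operator. So Glimm's lemma gives unit vectors $\xi_j\perp\xi$, tending weakly to $0$, whose vector states converge to $\psi$. The vector states of $\cos t\,\xi+\sin t\,\xi_j$ converge, uniformly in $t$, to $\cos^2t\,\phi+\sin^2t\,\psi$. Hence they all lie in $U$ when $j$ is large. By Kadison's transitivity theorem, $\cos t\,\xi+\sin t\,\xi_j=e^{ith_j}\xi$ for some self-adjoint $h_j\in B$ with $\|h_j\|\le2$.

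Divide $[0,\pi/2]$ into $l$ equal steps, and perturb the corresponding unitaries slightly so that they move $\phi$ into $C\cap U$. By \eqref{eq:step}, we obtain states $\psi_j\in C$ with $\psi_j\to\psi$ and $D(\phi,\psi_j)\le2Rl$. Continuity of $\gamma|_C$ and Fatou's lemma give $D(\phi,\psi)\le2Rl$. Thus the nonmeager set $C\cap U$ lies in a single class, which is a contradiction.
\end{proof}

\begin{rmk}
Theorem \ref{thm:kakutani} and Proposition \ref{prop:null} leave one question open. We do not know whether measures more general than product measures give a complete spectral invariant on the whole of $\Irr(B)$.
\end{rmk}

\end{document}
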